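\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\title{Which body escapes in the one-dimensional gravitational three-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study scattering at negative energy in the Newtonian three-body problem on a line. Hietarinta and Mikkola found numerically that the heavier outer body never escapes from a chaotic encounter if the periodic Schubart orbit is unstable, and asked for an analytical explanation. We prove that this selection rule is false as stated, and that the outcome is governed by the triple collision.
1)~For almost all masses, an outer body arriving at high speed is excluded from chaotic scattering if and only if both unstable branches of the triple collision eject the other body.
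2)~Let one outer body be heavy, let $\ep\ll1$ be the relative mass of the other two together, and let $\mu$ be the ratio of the central mass to the light outer mass. The rule holds at all speeds when $\mu\ge1+C\ep^{5/9}$: apart from direct triple collisions, every encounter with an incoming heavy body is an exchange with exactly three crossings of the Poincar\'e section. The exponent $5/9$ is sharp.
3)~The Schubart orbit is unstable already for $\mu\ge1+C\ep\log(1/\ep)$. Between the two thresholds there is an open set of masses for which the heavy body escapes after arbitrarily long chaotic scattering. The rule also holds on infinitely many bands of masses where the Schubart orbit is stable.
\end{abstract}

\section{Introduction}
Three gravitating masses on a line form one of the simplest systems with chaotic scattering. At negative energy a single body meets a binary, the three interact for some time, and one of the outer bodies leaves. It is natural to ask which one.

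Hietarinta and Mikkola [1] surveyed this system numerically over the mass triangle. They found regions of fast scattering, of chaotic scattering, and of quasiperiodic motion around the Schubart orbit [2], whose stability had been computed in [3,4]. They also found a selection rule. For all their masses with an unstable Schubart orbit, an incoming heavier outer body was scattered fast, and every chaotic encounter ejected the lighter one. They left the explanation as an open problem.

The related work falls into three groups:
\begin{enumerate}
\item Existence of the Schubart orbit was proved by Moeckel, Venturelli and Shibayama [5--7].
\item McGehee [8] described the motion near triple collision, and Sim\'o [9] computed the masses at which this motion changes type. Saari and Xia [10], Meyer and Wang [11] and Kaplan [12] used it to construct oscillatory orbits and symbolic dynamics. Our Secs.~2.3 and 3 build on their methods.
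\item Tanikawa and Mikkola [13] and Saito and Tanikawa [14] charted the collision sequences numerically. The latter related the structure of the chaotic region to the triple collision and to the orbits that bifurcate from the Schubart orbit.
\end{enumerate}
To our knowledge the rule has been neither proved for any masses nor disproved. Here we prove it on an open set of masses, give counterexamples on another, and obtain for almost all masses a necessary condition which is also sufficient at high speeds. No numerical computation is used.

In Sec.~2 we set up the system and attach two integers $n_L,n_R$ to the triple collision. In Sec.~3 we show how they control the scattering (Theorem~1). The remaining sections treat the corner of the mass triangle where one outer body dominates. Sec.~4 describes the limit problem, and Sec.~5 locates the stability boundary of the Schubart orbit (Theorem~2). In Sec.~6 we prove the rule and find the counterexamples (Theorem~3).

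\section{The system}
We first write down the equations and the Poincar\'e section, and then describe the flow at triple collision.

\subsection{The equations of motion}
As in [1] the bodies are labeled $1,0,2$ from left to right. We take $G=m_2=1$ and put
\[
\ep=m_0+m_1,\qquad M=1+\ep,\qquad \beta=m_1/\ep,\qquad \mu=m_0/m_1 .
\]
No assumption on the sizes of the masses is made before Sec.~4. Let $\xi$ be the distance between 1 and 0, $x$ the distance between 0 and 2, and $y=x+\xi$. The distances of bodies 2 and 1 from the center of mass of the remaining pair are
\[
X=x+\beta\xi,\qquad z=\xi+\tilde x,\qquad\text{where }\tilde x=x/(1+m_0).
\]
Newton's equations take the two equivalent forms
\begin{align}
\ddot\xi&=-\frac{\ep}{\xi^2}+\frac1{x^2}-\frac1{y^2},&
\ddot X&=-M\Big(\frac{1-\beta}{x^2}+\frac{\beta}{y^2}\Big),\label{eqL}\\
\ddot x&=-\frac{1+m_0}{x^2}+m_1\Big(\frac1{\xi^2}-\frac1{y^2}\Big),&
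\ddot z&=-\frac{M}{1+m_0}\Big(\frac1{y^2}+\frac{m_0}{\xi^2}\Big).\label{eqR}
\end{align}
They are invariant under time reversal and under the Kepler scaling. We use the Kepler energies
\[
e_b=\frac{\dot\xi^2}2-\frac\ep\xi,\quad e_c=\frac{\dot X^2}2-\frac MX,\quad
e_0=\frac{\dot x^2}2-\frac{1+m_0}x,\quad e_1=\frac{\dot z^2}2-\frac Mz .
\]
The binary collisions $L$ ($\xi=0$) and $R$ ($x=0$) are regularized as bounces. The state at an $L$ collision is given by $(X,\dot X,e_b)$, and at an $R$ collision by $(z,\dot z,e_0)$. The total energy is
\begin{equation}
E=\frac\ep M\,e_c+\ep\beta(1-\beta)\Big(e_b-\frac{\xi^2}{xyX}\Big).\label{energy}
\end{equation}
At an $R$ collision it is a linear combination of $e_0$ and $e_1$ with positive coefficients.

The function $X(t)$ is concave between $R$ collisions, and $z(t)$ is concave between $L$ collisions. Since $X=(1-\beta)x+\beta y$, convexity of $s^{-2}$ gives $\ddot X\le-M/X^2$, so $e_c$ increases while $X$ decreases. Using $z=(y+m_0\xi)/(1+m_0)$ and $z\le y\le(1+m_0)z$ we get similarly
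\begin{equation}
\begin{gathered}
\dot e_0=m_1(\xi^{-2}-y^{-2})\,\dot x,\qquad \dot e_1=-Q\dot z,\\
\max\{0,\;m_0(\xi^{-2}-3Mz^{-2})\}\le Q\le\ep\,\xi^{-2}.
\end{gathered}\label{de}
\end{equation}

\subsection{The Poincar\'e section}
In polar coordinates $(r,\phi)$ for the mass metric the configurations fill a wedge of some angle $\alpha$, whose walls are $L$ and $R$. The potential is $-U=-V(\phi)/r$. The function $V$ is a sum of three positive terms of the form $\mathrm{const}/\sin(\phi-\mathrm{const})$. It is therefore strictly convex, with a single minimum $\phi_h$. The section of [1] is $\phi=\phi_h$, or equivalently $\xi/x=\tau_h$. It contains the homographic solution, which we exclude from now on.

Between collisions $\frac{d}{dt}(r^2\dot\phi)=V'(\phi)/r$ has the sign of $\phi-\phi_h$. Hence crossings are transversal, and after a crossing $\phi$ moves monotonically away from $\phi_h$ until the next collision. This collision is binary, since $\phi\to\phi_h$ at a triple collision. Call the sequence of binary collisions the {\it word} of the solution. Then crossings correspond one to one to {\it switches} $LR$ or $RL$ in the word.

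If $E<0$, then $\min(\xi,x)$ is bounded, so $\ddot X+\ddot z\le-\mathrm{const}<0$ between collisions. The word is therefore infinite unless the solution ends in triple collision.

We say that body 2 {\it arrives} if $x\to\infty$ as $t\to-\infty$, and that its {\it speed} is $\lim|\dot X|\ge0$. It {\it escapes} if $x\to\infty$ as $t\to+\infty$. The definitions for body 1 are the mirror images. We say that the {\it selection rule holds} for given masses if the number of crossings is bounded on the set of solutions with $E<0$ on which the heavier outer body arrives or escapes. [This is weaker than the rule of [1], where a fast orbit has at most four crossings. When we prove the rule we give the exact number.]

\subsection{The triple collision}
Put $v=r^{1/2}\dot r$, $w=r^{3/2}\dot\phi$ and $v_0^2=2V(\phi_h)$, so that $v^2+w^2=2V+2rE$. At an $L$ collision $v$ is a positive multiple of $X^{1/2}\dot X$. We use the following results of McGehee [8].
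\begin{enumerate}
\item After a change of time, the regularized flow at fixed energy extends smoothly to the boundary $r=0$. The orbits on the boundary are the zero energy solutions up to scaling.
\item There are two equilibria $P_\pm$, at $r=w=0$, $\phi=\phi_h$, $v=\pm v_0$, and they are hyperbolic. The solutions ending in triple collision are those tending to $P_-$. All others exist for all future time. The unstable manifold of $P_-$ is one dimensional and lies in $r=0$.
\item On $r=0$ the variable $v$ increases, at the rate $w^2/2$ in the time $\int r^{-3/2}dt$. An orbit there which does not tend to an equilibrium has infinitely many collisions, and $v\to\infty$.
\end{enumerate}
The two unstable {\it branches} of $P_-$ are denoted by $\gamma_L$ and $\gamma_R$, according to the wall toward which they start.

On $r=0$ a crossing requires $|v|<v_0$, and in this strip $w\ne0$. We reflect the wedge at each collision, so that the unfolded angle $\theta$ increases and
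\begin{equation}
\frac{dv}{d\theta}=\frac12\sqrt{2V(\theta)-v^2}.\label{ode}
\end{equation}
Here $V$ is even about each wall and has period $2\alpha$. Let $\theta_j$ be its consecutive minima, with an $L$ wall between $\theta_0$ and $\theta_1$.

The right side of (\ref{ode}) is at least $\frac12\sqrt{v_0^2-v^2}$. Thus each solution rises from $-v_0$ to $v_0$ over a finite interval $(\theta,\Theta(\theta))$. Exactly one solution starts, and exactly one ends, at each point. [At the points $\theta_j$ these are the branches and their time reversals.] Solutions do not intersect, so $\Theta$ is an increasing bijection. It commutes with translation by $2\alpha$. Time reversal gives $\Theta\sigma\Theta=\sigma$ for the reflection $\sigma$ in any wall.

The branches $\gamma_L,\gamma_R$ start at $\theta_0,\theta_1$. Their numbers of crossings are
\[
n_L=\#\{j:\theta_0<\theta_j<\Theta(\theta_0)\},\qquad n_R=\#\{j:\theta_1<\theta_j<\Theta(\theta_1)\}.
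\]
The points $\Theta(\theta_0)$ and $\Theta(\theta_1)$ depend continuously on the masses. Indeed, compact pieces of the branches do, and the part with $v_0-\delta<v<v_0$ has length $O(\sqrt\delta)$.

We call the masses {\it regular} if neither of these points is a $\theta_j$, that is, if neither branch tends to $P_+$. Then the word of each branch alternates at first and is constant afterwards. The branch {\it ejects} body 2 if this tail is $LLL\dots$, and body 1 if it is $RRR\dots$

[Regular masses form an open set of full measure. The condition that a branch tends to $P_+$ after a given word is closed, and locally it is one analytic equation. If it held on an open set it would hold for all masses, which Theorem~3 excludes. The exceptional curves were computed in [9].]

The bounds in part a) below are known [11,12]. We include the proof because we also need the parity.

\begin{lemma}
a) $n_L,n_R\ge1$ and $|n_L-n_R|\le1$.

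b) $\Theta(\theta_0)-\theta_{2k}$ and $\Theta(\theta_1)-\theta_{2k+1}$ have the same sign. Hence either $n_L=n_R$, or $\{n_L,n_R\}=\{2k,2k+1\}$ for some $k\ge1$.

c) If $v<0$ at the second collision of $\gamma_R$, then $n_R\ge3$.
\end{lemma}

\begin{proof}
a) On $\gamma_L$ we have $X\to\infty$ as $t\to-\infty$. By concavity an $R$ collision or a triple collision occurs in finite time, and the latter is impossible since $v$ increases. So $n_L\ge1$, and likewise $n_R\ge1$. The other bound follows from $\Theta(\theta_0)<\Theta(\theta_1)<\Theta(\theta_0)+2\alpha$.

b) Let $\sigma\theta_j=\theta_{1-j}$. The decreasing map $\Theta\sigma$ sends $\Theta(\theta_0)$ to $\theta_1$, and $\theta_{2k}$ to $\Theta(\theta_1)-2k\alpha$. This gives the claim on signs. So $n_L\ge2k$ if and only if $n_R\ge2k$.

c) This collision is at the wall $\theta^*$ between $\theta_2$ and $\theta_3$. The solution with $v(\theta^*)=0$ is defined on an interval $(\theta^*-h,\theta^*+h)$. The branch lies below it, so $\theta_1>\theta^*-h$ and $\Theta(\theta_1)>\theta^*+h>2\theta^*-\theta_1=\theta_4$.
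\end{proof}

For regular masses the branches therefore eject different bodies if $n_L=n_R$, and the same body otherwise.

\section{Types of scattering for arbitrary masses}
In this section the masses are regular and $E<0$ is fixed. We first give a test for escape, and then decide which bodies can take part in chaotic scattering.

\subsection{Escape}
\begin{lemma}
There is a constant $K$, depending on the masses, with the following property. If $\dot X>0$ and $X\dot X^2>K$ at an $L$ collision, then there is no further crossing, and $\dot X$ stays above $1/\sqrt2$ times its initial value. The mirror image and the time reversal of this statement also hold.
\end{lemma}

\begin{proof}
On the $L$ side of the section $\ddot X\ge-C/X^2$. Hence $\dot X^2\ge\dot X(0)^2-2C/X(0)\ge\dot X(0)^2/2$ for large $K$. At a crossing the kinetic energy is at most $U\le C'/X\le C'/X(0)$, which is incompatible with this when $K$ is large.
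\end{proof}

The test is an open condition, and each branch eventually satisfies it because $v\to\infty$. An orbit passing close to the saddle $P_-$, off its stable manifold, leaves close to a branch. This gives the following.

\begin{lemma}
Suppose a solution ends in triple collision after a finite word. Then every sufficiently close solution either does the same, or has this word followed by the word of $\gamma_L$ or of $\gamma_R$. In the latter case the body ejected by that branch escapes, and this outcome persists under small changes of the initial data.
\end{lemma}

\subsection{The role of the two branches}
\begin{theorem}
Let the masses be regular, $E<0$, and $j\in\{1,2\}$.

a) Suppose that neither branch ejects body $j$, so that $\{n_L,n_R\}=\{2k,2k+1\}$. Then there is $u_0$ such that every solution on which body $j$ arrives with speed above $u_0$ either ends in triple collision without a crossing, or has exactly $2k+1$ crossings and ejects the other outer body.

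b) Suppose that some branch ejects body $j$. Then for all $u,N>0$ there is a nonempty open set of solutions on which body $j$ arrives with speed above $u$, more than $N$ crossings occur over a time longer than $N$, and body $j$ escapes. If $n_L=n_R$, the same is true with the other outer body escaping.
\end{theorem}

In particular the selection rule fails for all regular masses with $n_L=n_R$.

\begin{proof}
By mirror symmetry we may take $j=2$.

a) Here $n_R=2k$ and $n_L=2k+1$, so
\begin{equation}
\theta_{2k+1}<\Theta(\theta_0)<\Theta(\theta_1)<\theta_{2k+2}.\label{tongue}
\end{equation}
Suppose that the claim fails for a sequence of solutions whose speeds tend to infinity. By concavity of $X$ each has a first crossing, where $-\dot X$ is at least the speed. The kinetic energy there is at most $V(\phi_h)/r$, so $r\to0$. A subsequence of these states converges to a point $P$ of the section with $r=0$. Since $\dot X<0$, we have $P\ne P_+$.

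If $P=P_-$, the solutions leave along $\gamma_R$, because their next collision is $R$. They have $1+n_R=2k+1$ crossings and eject body 1.

Otherwise $P$ is the point over $\theta_1$ on a solution of (\ref{ode}). That solution starts in $[\theta_0,\theta_1)$, since a transversal crossing at $\theta_0$ would give the nearby solutions an earlier crossing. By (\ref{tongue}) it crosses exactly at $\theta_1,\dots,\theta_{2k+1}$, and then $v\to\infty$. By continuity and Lemma~2 the nearby solutions again have $2k+1$ crossings and eject body 1. Both cases are contradictions.

b) We use a nested interval argument of the kind in [10,11]. Let $Y$ be $L$ or $R$, and let $Y'$ be the other symbol. A {\it $Y$-family} is a continuous curve of states at a $Y$ collision, with parameter $s$, such that the run of $Y$'s beginning with this collision has finite length $\ell(s)$, and $\ell$ is unbounded.

If the run at $s$ ends with $Y'$, then $\ell$ is constant near $s$. If it ends in triple collision, Lemmas~1a and 3 leave three possibilities for a nearby solution. It ends in the same way, or it follows $\gamma_{Y'}$ and has run length $\ell(s)$, or it follows $\gamma_Y$ and has run length $\ell(s)+1$.

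{\it Step 1: every family contains triple collisions, and ejections along both branches.} Reversing the parameter if necessary, choose $a<b$ with $\ell(a)=l$ and $\ell(b)>l+1$. Let $s_1$ be the last point of $[a,b]$ with $\ell\le l$. By the above, $s_1$ ends in triple collision, $\ell(s_1)=l$, and the points just to its right follow $\gamma_Y$. Let $(s_1,s_2)$ be the largest interval on which $\ell=l+1$ and the run ends with $Y'$. Then $s_2<b$, the solution $s_2$ ends in triple collision with $\ell(s_2)=l+1$, and the points just to its left follow $\gamma_{Y'}$.

{\it Step 2: if $n_Y\le n_{Y'}$, then part of the family becomes a $Z$-family $n_Y$ switches later, where $Z$ is the final symbol of $\gamma_Y$.} Let $S\subset(s_1,s_2)$ consist of the points whose future word is infinite with exactly $n_Y$ switches. Points near $s_1$ lie in $S$. Points near $s_2$ have $n_{Y'}+1$ switches and do not. Put $s_3=\sup\{s:(s_1,s)\subset S\}$. We claim that $s_3\in S$.
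\begin{itemize}
\item It cannot have more than $n_Y$ switches, as this is an open condition.
\item It cannot end in triple collision. It has at least one switch, so by Lemma~3 its neighbors would end in triple collision or have more than $n_Y$ switches.
\item It cannot have fewer than $n_Y$ switches followed by an infinite run. The points just to its left, taken at the start of that run, would form a family without triple collisions, contrary to Step~1.
\end{itemize}
Near $s_3$ the word is thus constant up to the $n_Y$-th switch. The points for which the following run of $Z$'s is finite form an open set, and there are such points arbitrarily close to the right of $s_3$. Take a component of this set. Its left endpoint lies in $S$, so the length and the duration of the run tend to infinity there. This is the required $Z$-family, and we may shorten it so that all its runs last longer than $N$.

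{\it Step 3: the first family.} The states at an $L$ collision with $\dot X<-2u$ and $X\dot X^2>K$ form a connected set $\Omega$. By Lemma~2 body 2 arrives on each of them with speed above $u$. By concavity the future run of $L$'s is finite. Take a state in $\Omega$ with $\dot X<-4u$. All its sufficiently early collisions also lie in $\Omega$, and their future runs are arbitrarily long. A curve in $\Omega$ through these states is an $L$-family.

The hypothesis of b) means that either $n_L=n_R$, or $n_L$ is even and $n_R=n_L+1$. In the first case Step~2 applies to both symbols. In the second it applies to $Y=L$ and returns $Z=L$. We can therefore repeat Step~2 as often as we like, and finish with Step~1. The open sets are provided by Lemmas~2 and 3.
\end{proof}

\section{The corner of the mass triangle}
From now on $\ep$ is small, so that body 2 is the heavy one. The letters $c,C$ denote positive constants independent of $\ep$. They are uniform for $\beta$ in a compact subset of $[0,1)$, so the ratio $\mu$ may be arbitrarily large. Note that $1-2\beta=(\mu-1)/(\mu+1)$.

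\subsection{The limit problem}
Setting $\ep=0$ at fixed $\beta$ gives two particles $x\le y=z$ in the field of a fixed unit mass. They interact only by elastic collisions, in which $\dot X$ is kept and $\dot\xi$ is reversed. The quantity $(1-\beta)e_0+\beta e_1$ is conserved.

\begin{lemma}
Consider a finite piece of a limit solution between two transversal sections, which may be collisions. Suppose it has no triple collision and that $e_b>0$ at each $L$ collision. For small $\ep$ and nearby initial data the word is the same, and the transition map differs from that of the limit problem by $O(\ep\log(1/\ep))$ in the $C^1$ norm.
\end{lemma}

\begin{proof}
Away from $\xi=0$, equations (\ref{eqR}) are smooth in $\ep$ after Levi-Civita regularization of the $R$ collisions. This gives errors $O(\ep)$. On either side of an $L$ collision we use $\xi$ as the independent variable:
\[
\frac{d}{d\xi}(X,\dot X,e_b)=\big(\pm\lambda\dot X,\ \pm\lambda\ddot X,\ x^{-2}-y^{-2}\big),\qquad \lambda=(2e_b+2\ep/\xi)^{-1/2}.
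\]
For $e_b\ge c$ the right side and its derivatives in $(X,\dot X,e_b)$ are bounded, and they differ from their values at $\ep=0$ by at most $C\min(1,\ep/\xi)$. The integral of this over a fixed interval is $O(\ep\log(1/\ep))$. Gronwall's inequality completes the proof.
\end{proof}

\subsection{The fall orbit}
We shall see that all solutions on which the heavy body arrives, apart from direct triple collisions, pass close to one orbit of the limit problem. This {\it fall orbit} starts at an $R$ collision with $y=1$, $\dot y<0$ and $e_0=e_1=0$.

The particles first meet at $X_0=2^{-2/3}$ with opposite velocities. In units of $\sqrt{2/X_0}$ their velocities afterwards are $\dot x=1-4\beta$ and $\dot y=3-4\beta$, so that
\begin{equation}
e_0=-8\beta(1-2\beta)/X_0,\qquad e_1=8(1-\beta)(1-2\beta)/X_0 .\label{kick}
\end{equation}
Thus one collision unbinds the outer particle exactly when $\mu>1$. A lighter central body needs more collisions.

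\begin{lemma}
There are numbers $\infty=\mu_0>\mu_1=1>\mu_2>\dots$, with $0<\mu_k\le\tan^2\frac{\pi}{k+3}$, such that the following holds. For $\mu_k<\mu<\mu_{k-1}$ the word of the fall orbit begins with $(RL)^k$, and after that $\dot y>0$ and $e_0<0<e_1$. For $\mu=\mu_k$ it begins with $(RL)^kR$. At all these $L$ collisions $e_b>0$.
\end{lemma}

\begin{proof}
Put $\beta=\cos^2\alpha$, so that $\mu=\tan^2\alpha$. With $x\sin\alpha=r\sin\phi$ and $y\cos\alpha=r\cos\phi$, the limit problem lives in the wedge $0\le\phi\le\alpha$, and $V$ is replaced by
\[
W_\alpha(\phi)=\frac{\sin^3\alpha}{\sin\phi}+\frac{\cos^3\alpha}{\cos\phi}\ge W_\alpha(\alpha)=1 .
\]
The energy is zero. At the $k$-th $L$ collision write $v=-\sqrt2\cos\psi_k$ with $0<\psi_k<\pi$; then $\psi_1=2\alpha$. Just after the collision
\[
\sqrt r\,\dot x=-\sqrt2\,\frac{\sin(\psi_k+\alpha)}{\sin\alpha},\qquad
\sqrt r\,\dot y=-\sqrt2\,\frac{\cos(\psi_k+\alpha)}{\cos\alpha}.
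\]
If $\psi_k+2\alpha>\pi$, then $\dot y>0$ and $e_0<0<e_1$. If $\psi_k+2\alpha\le\pi$, then $\dot x<0$, and the next collision is $R$ because $\ddot\xi>0$. If $\psi_k+2\alpha<\pi$, then also $e_1<0<e_0$. The inner particle then comes back unbound and meets the outer one with a different speed, which defines $\psi_{k+1}$.

In this last case $x\dot y-y\dot x$ increases between collisions. It is positive after the first $L$ and negative before the second. Hence $\phi$ goes monotonically from $\alpha$ to $0$ and back, and $v$ solves (\ref{ode}) on $[-\alpha,\alpha]$ with $V=W_\alpha(|\theta|)$. For $\phi<\alpha$ we have
\[
\partial_\alpha W_\alpha=3\sin\alpha\cos\alpha\Big(\frac{\sin\alpha}{\sin\phi}-\frac{\cos\alpha}{\cos\phi}\Big)>0 ,
\]
and the interval also grows with $\alpha$. By comparison, $\psi_{k+1}$ is a continuous increasing function of $\psi_k$ and of $\alpha$. Moreover $W_\alpha\ge1$ gives $\psi_{k+1}\ge\psi_k+\alpha$. The increase of $v$ is at most $\int_0^\alpha\sqrt{2W_\alpha}\,d\phi$, which tends to $0$ with $\alpha$.

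Put $\alpha_1=\pi/4$, and suppose that $\psi_{k-1}+2\alpha$ increases from $0$ to $\pi$ on $(0,\alpha_{k-1})$. Then $\psi_k+2\alpha$ is defined and increasing there. It tends to $0$ at the left end and exceeds $\pi$ near the right end. So it equals $\pi$ at exactly one point $\alpha_k$. From $\psi_k\ge(k+1)\alpha$ we get $\alpha_k\le\pi/(k+3)$. Finally put $\mu_k=\tan^2\alpha_k$.
\end{proof}

\section{The stability of the Schubart orbit}
The Schubart orbit is the time symmetric periodic orbit with one collision of each kind per period. Thus $\dot X=0$ at its $L$ collision and $\dot z=0$ at its $R$ collision.

These conditions leave no ambiguity. Scale two such orbits $q,\tilde q$ to the same period, with simultaneous collisions, and put $d=q-\tilde q$. Since $U$ is convex in the wedge, $\frac{d}{dt}\langle d,\dot d\rangle\ge|\dot d|^2$ in the mass metric. At both collisions $\langle d,\dot d\rangle\to0$, because the colliding distance is $O(|t|^{2/3})$, its derivative is $O(|t|^{-1/3})$, and the other Jacobi velocity vanishes. So $d$ is constant. Its $x$ component vanishes at $R$ and its $\xi$ component at $L$, hence $d=0$.

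\begin{theorem}
Fix $\mu_*>0$. There is $C$ such that, for all small $\ep$, the Schubart orbit is hyperbolic if $\mu\ge1+C\ep\log(1/\ep)$, and elliptic if $\mu_*\le\mu\le1-C\ep\log(1/\ep)$.
\end{theorem}

\begin{proof}
We work modulo scaling, which at negative energy is equivalent to fixing the energy. At the $L$ collision take $X=1$ and use the coordinates $g=\sqrt{2e_b}$ and $p=\dot X$. At the $R$ collision, near $\dot z=0$, we use
\[
\rho=e_0/e_1,\qquad \kappa=|e_1|^{3/2}\times(\text{signed time until the apocenter of }z).
\]
Here $e_1$ and the time are computed from $(z,\dot z)$ by the Kepler formulae for unit mass, also when $\ep>0$. Time reversal changes the signs of $p$ and $\kappa$ only.

The Schubart orbit is a solution of $\kappa(g,0)=0$ for the half map $(g,p)\mapsto(\rho,\kappa)$. Let $A$ be the Jacobian matrix of this map, $\Delta=\rho_g\kappa_p-\rho_p\kappa_g$ its determinant, and $I_-=\mathrm{diag}(1,-1)$. The linearized return map is $I_-A^{-1}I_-A$. It has determinant 1, and its trace $T$ satisfies
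\begin{equation}
T+2=4\rho_g\kappa_p/\Delta,\qquad T-2=4\rho_p\kappa_g/\Delta .\label{trace}
\end{equation}

Consider first the limit problem. After the $L$ collision the inner particle has the inward velocity $u_0=\beta g-p$, and the outer one has the outward velocity $u_1=(1-\beta)g+p$. The time of fall of the first and the time to apocenter of the second are
\[
t_0=\int_{u_0}^\infty\Big(1+\frac{s^2-u_0^2}2\Big)^{-2}ds,\qquad
t_1=\int_0^{u_1}\Big(1-\frac{u_1^2-s^2}2\Big)^{-2}ds .
\]
Differentiation gives $-1\le t_0'<0$ for $u_0\ge0$, and $t_1'>1$ for $0<u_1<\sqrt2$. We have
\[
\rho=\frac{2-u_0^2}{2-u_1^2},\qquad\kappa=|e_1|^{3/2}(t_1-t_0).
\]
At $p=0$ the difference $t_1-t_0$ increases with $g$ from a negative value to $+\infty$. It therefore has one zero, which depends smoothly on $\beta\in[0,1)$. There $u_0u_1\le1$, since $t_1\ge u_1$ and $u_0t_0\le1$. At this zero
\begin{align*}
\rho_g&=\frac{4g(1-2\beta)}{(2-u_1^2)^2},&
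\rho_p&=\frac{2g(2-u_0u_1)}{(2-u_1^2)^2}>0,\\
\kappa_g&=|e_1|^{3/2}\big((1-\beta)t_1'-\beta t_0'\big)>0,&
\kappa_p&=|e_1|^{3/2}(t_1'+t_0')>0 .
\end{align*}
The half map is a local diffeomorphism, so $\Delta\ne0$. At $\beta=\frac12$ we have $\Delta<0$, and hence this holds for all $\beta$. By (\ref{trace}), $T<2$ always, and $T+2$ equals $2\beta-1$ times a positive continuous function of $\beta$.

Since $\kappa_g>0$, Lemma~4 shows that the zero persists for small $\ep$, and that $T$ changes by $O(\ep\log(1/\ep))$. The theorem follows.
\end{proof}

\section{Distribution of the trajectory types}
We now follow a solution from the arrival of the heavy body to the escape of the light one. The first stage is the tidal break-up of a binary, known in stellar dynamics as the Hills mechanism [15,16]. The scale $\xi/x\sim\ep^{1/3}$ is familiar from that work. Here we need estimates that hold for all phases of the binary and all speeds of arrival.

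Equating $\ddot\xi/\xi$ and $\ddot X/X$ in (\ref{eqL}) gives $\tau_h=(\ep/3)^{1/3}(1+o(1))$. Our main tool is the lag $\Lambda=z^{3/2}-\tilde x^{3/2}$, which is constant when two particles fall on parabolic orbits. Directly from the definitions,
\begin{equation}
z^{1/2}\xi\le\Lambda\le\tfrac32z^{1/2}\xi,\qquad
z\dot z^2=2(M+ze_1),\qquad
\tilde x\dot{\tilde x}^2=\frac{2(1+\tilde xe_0)}{(1+m_0)^2}.\label{lag}
\end{equation}

\subsection{Arrival}
\begin{lemma}
Consider $\gamma_L$, or $\gamma_R$, or a solution with $E<0$ on which body 2 arrives and which has an $R$ collision. For small $\ep$, at the first $R$ collision,
\[
\dot z<0,\qquad z|e_0|+z|e_1|\le C\ep^{5/9}.
\]
On $\gamma_R$ we have in addition $e_0\le0$ and $ze_1\ge c\,\ep^{5/9}$.
\end{lemma}

\begin{proof}
Let the collision occur at $t=0$. For $t<0$ the function $X$ is concave, and it tends to $\infty$ in the past, so $\dot X<0$. Hence $e_c$ increases. Since $e_c\ge-M/X$, it follows that $e_c\ge0$. With $E\le0$, formula (\ref{energy}) now gives
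\begin{equation}
\frac{\dot\xi^2}2\le\frac\ep\xi+\frac{\xi^2}{xyX},\qquad
0\le e_c\le\frac M4\Big(\frac\ep\xi+\frac{\xi^2}{xyX}\Big).\label{apriori}
\end{equation}
By Sec.~2.2 there is a time $t'<0$ at which $\xi/x=2\tau_h$, and after which $\xi/x$ increases to infinity. At $t'$ the right sides in (\ref{apriori}) are $O(\ep^{2/3}/X)$. Therefore $\dot x<0$, $\dot z<0$ and
\begin{equation}
x|e_0|+z|e_1|\le C\ep^{1/3}.\label{crude}
\end{equation}
On $[t',0)$ we have $\xi\ge c\,\ep^{1/3}\max(x,z)$. As long as $\dot x,\dot z<0$, (\ref{de}) gives
\[
|de_0/dx|\le C\ep^{1/3}x^{-2},\qquad |de_1/dz|\le C\ep^{1/3}z^{-2}.
\]
Integrating, we find that (\ref{crude}) remains true with a larger $C$. This in turn keeps $\dot x$ and $\dot z$ from vanishing. So (\ref{crude}) holds on all of $[t',0)$, and by (\ref{lag}) we have $|\dot\Lambda|\le C_1\ep^{1/3}$ there.

Fix $K\ge2C_1$ so large that the time $t''$ at which $\xi/z=K\ep^{1/3}$ lies in $(t',0)$. Scale the solution so that $z(t'')=1$. By (\ref{lag}), $z^{3/2}$ decreases at a rate greater than 1, so $|t''|\le1$. Hence
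\[
\tfrac12K\ep^{1/3}\le\Lambda\le2K\ep^{1/3}\qquad\text{on }[t'',0].
\]
In particular $\xi\ge c\,\ep^{1/3}$ on this interval. By (\ref{de}) and (\ref{crude}) the energies $e_0,e_1$ stay $O(\ep^{1/3})$ up to the collision. There $z=\Lambda^{2/3}$ lies between two constant multiples of $\ep^{2/9}$. Since $\frac13+\frac29=\frac59$, the first claim follows.

On $\gamma_R$ there is no collision for $t<0$. So $\dot z<0$ throughout, and as above $e_1$ is increasing and nonnegative. For $t\le t''$ we have $\xi\le K\ep^{1/3}z$, and (\ref{de}) gives $Q\ge m_0/(2\xi^2)$. Thus
\[
e_1(0)\ge\int_1^\infty\frac{m_0\,dz}{2K^2\ep^{2/3}z^2}=\frac{1-\beta}{2K^2}\,\ep^{1/3}.
\]
Multiplying by $z(0)$ gives the lower bound. Finally $E=0$ forces $e_0\le0$ at the collision.
\end{proof}

\subsection{Departure}
\begin{lemma}
For every $\delta>0$ there is $K$ such that the following holds for small $\ep$. Suppose that at some moment
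\[
z=1,\quad\dot z>0,\quad\xi\ge\delta,\quad e_1\ge\eta,\quad e_0\le\eta/4,\qquad\text{where }K\ep^{5/9}\le\eta\le1 .
\]
Then $\xi/x>\tau_h$ from that moment on, and body 1 escapes.
\end{lemma}

\begin{proof}
Consider the longest time interval on which $\xi>0$, $e_1\ge3\eta/4$ and $e_0\le\eta/2$. On it $z$ increases, and (\ref{lag}) gives
\[
\frac{\tilde x^{1/2}|\dot{\tilde x}|}{z^{1/2}\dot z}\le\Big(\frac{1+\eta z/2}{1+3\eta z/4}\Big)^{1/2}\le1-c\min(\eta z,1).
\]
Hence $d\Lambda/dz\ge c\,z^{1/2}\min(\eta z,1)$. Initially $\Lambda\ge\delta$, so integration yields
\[
\xi\ge c\,\big(z^{-1/2}+z\min(\eta z,1)\big).
\]
Using the first term for $z\le\eta^{-2/5}$ and the second for larger $z$, we get
\begin{equation}
\xi/z\ge c\,\eta^{3/5},\qquad\int\xi^{-2}\,dz\le C\eta^{-4/5}.\label{sep}
\end{equation}
By (\ref{de}), $|de_1/dz|\le\ep\xi^{-2}$. Also $\xi^{-2}-y^{-2}\le2x/(z\xi^2)$ and $x|\dot x|\le(1+m_0)^2z\dot z$, so $|de_0/dz|\le3\ep\xi^{-2}$. Both energies therefore change by at most $C\ep\eta^{-4/5}\le CK^{-9/5}\eta$. For large $K$ this is less than $\eta/8$, and the interval never ends. So $\xi\to\infty$, and (\ref{sep}) gives $\xi/x\ge cK^{3/5}\ep^{1/3}>\tau_h$.
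\end{proof}

\subsection{The selection rule}
\begin{theorem}
Let $\mu_k$ be the numbers of Lemma~5. There are constants $0<c<C$ such that the following statements hold for all sufficiently small $\ep$.

a) Let $\mu\ge1+C\ep^{5/9}$. Every solution with $E<0$ on which the heavy body arrives either ends in triple collision without a crossing, or has exactly three crossings and ejects the light outer body. In particular the selection rule holds.

b) For $k\ge2$ and $\mu$ in a fixed compact subset of $(\mu_k,\mu_{k-1})$ the same is true with exactly $2k+1$ crossings.

c) The interval $1+c\,\ep^{5/9}<\mu<1+C\ep^{5/9}$ contains an open interval of regular masses with $n_L=n_R=3$. For $k\ge2$, any fixed neighborhood of $\mu_k$ contains an open interval of regular masses with $n_L=n_R=2k+1$. For all these masses the selection rule fails.
\end{theorem}

[In b), and in c) for $k\ge2$, the bound on $\ep$ depends on the chosen set.]

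\begin{proof}
a), b) Put $k=1$ in case a). By concavity of $X$ the solution either has an $R$ collision, or ends in triple collision without a crossing. In the first case scale it so that $z=1$ at its first $R$ collision. By Lemma~6 it is then within $O(\ep^{5/9})$ of the initial state of the fall orbit. By Lemma~4 it follows that orbit with an error $O(\ep^{5/9})$ through the word $(RL)^k$, and on until $\xi$ reaches a small fixed value. There we scale to $z=1$ again.

In case b), Lemma~5 shows that Lemma~7 applies with a fixed $\eta$. In case a) we use (\ref{kick}), uniformly for $0\le\beta\le\frac12$. It gives
\[
e_1\ge c_1(1-2\beta)-C_2\ep^{5/9},\qquad e_0\le C_2\ep^{5/9},
\]
where we may take $c_1\le1$. If $C$ is large, Lemma~7 applies with $\eta=c_1(1-2\beta)/2$. In both cases body 1 escapes, and the complete word is
\[
\dots LLL\,(RL)^k\,RRR\dots,
\]
with $2k+1$ switches. Solutions on which the heavy body escapes are the time reversals of those just considered, so the rule holds. The same argument applied to $\gamma_R$ shows that $n_R=2k$ for these masses.

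c) We first find two nearby values of $\mu$, with $n_R=2k$ at one and $n_R>2k$ at the other. For $k\ge2$ we take fixed values on the two sides of $\mu_k$, where $n_R$ equals $2k$ and $2k+2$.

For $k=1$ we have $n_R=2$ at $\mu=1+C\ep^{5/9}$. Now let $\mu=1+c\,\ep^{5/9}$, and scale $\gamma_R$ so that $z=1$ at its first collision. By Lemma~6 its energies there are $O(\ep^{5/9})$, with $e_0\le0$ and $e_1\ge c_2\ep^{5/9}$. In the limit problem with these data the particles meet at some $X$ close to $X_0$, with
\begin{align*}
\dot X&=(1-\beta)\sqrt{2/X+2e_0}-\beta\sqrt{2/X+2e_1}\\
&\le(1-2\beta)\sqrt{2/X}-c_3\ep^{5/9}.
\end{align*}
Here $c_3$ does not depend on $c$, while $1-2\beta\le c\,\ep^{5/9}$. By Lemma~4 the true value of $\dot X$ differs from this one by $O(\ep\log(1/\ep))$. So for small $c$ we have $v<0$ at the second collision of $\gamma_R$, and $n_R\ge3$ by Lemma~1c.

For every $k$, therefore, $\Theta(\theta_1)-\theta_{2k+2}$ is nonpositive at one of the two values of $\mu$ and positive at the other. By continuity there is an open interval between them on which
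\[
\theta_{2k+2}<\Theta(\theta_1)<\theta_{2k+3}.
\]
Lemma~1b then gives $\Theta(\theta_0)<\theta_{2k+2}$. On the other hand, for $\mu$ near $\mu_k$, Lemmas~4--6 show that the word of $\gamma_L$ begins with $L(RL)^kR$. So $\Theta(\theta_0)>\theta_{2k+1}$. These strict inequalities say that the masses are regular with $n_L=n_R=2k+1$. The rule fails by Theorem~1b.
\end{proof}

The strict inequalities in the proof of c) persist on an open subset of the mass triangle. Since $\ep\log(1/\ep)\ll\ep^{5/9}$, Theorem~2 shows that the Schubart orbit is hyperbolic for the masses with $k=1$. Nevertheless, by Theorem~1b, the heavy body can both arrive and escape on an open set of solutions with arbitrarily many crossings and arbitrarily long dwell time. This is the counterexample to the rule of [1]. It also shows that the exponent $5/9$ in a) cannot be increased.

In fact all four combinations occur on open sets of masses:
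\begin{center}
\begin{tabular}{l|l|l}
 & rule holds & rule fails\\ \hline
Schubart orbit hyperbolic & Theorem 3a & Theorem 3c, $k=1$\\
Schubart orbit elliptic & Theorem 3b & Theorem 3c, $k\ge2$
\end{tabular}
\end{center}

\section{Conclusions}
We have shown that the instability of the Schubart orbit is neither sufficient nor necessary for the exclusion of the heavier body from chaotic scattering. For regular masses the exclusion requires that both branches of the triple collision eject the lighter body, and at high speeds this condition is also sufficient.

In the corner of the mass triangle the correlation found in [1] has a simple cause. The energy (\ref{kick}) given to the light outer body and the quantity $-(T+2)$ for the Schubart orbit both carry the factor $1-2\beta$. Both effects therefore set in when the central body becomes heavier than the light outer one. For $\ep>0$ the two thresholds separate. The stability boundary moves by $O(\ep\log(1/\ep))$, while the energy exchanged in the tidal break-up moves the threshold of the rule by an amount of order $\ep^{5/9}$. The counterexamples lie in the thin cusp between them.

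Our bounds on $\ep$ are not explicit, and Theorems~2 and 3 do not reach nearly equal masses such as the triple $(0.9,1,1.1)$ of [1]. It remains open to determine, over the whole mass triangle, the part of the region $n_L\ne n_R$ in which the rule holds down to zero speed of arrival.

\end{document}
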